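\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\newcommand{\A}{\mathcal{A}}
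\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[A characterization of small quantum groups]{Continuous symmetries of tensor categories and a characterization of small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an action of a simple algebraic group $G$ on a factorizable finite tensor category, with weights of admissible denominator $\ell$, forces its Frobenius-Perron dimension to be divisible by $\ell^{\dim G}$. For $\ell$ prime to $210$, we show that the dimension equals $\ell^{\dim G}$ only for products of representation categories of small quantum groups.
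\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero, and $G$ is a simply connected simple algebraic group with Lie algebra $\g$ and maximal torus $T$. Call a positive integer \emph{admissible} if it is odd, prime to the determinant of the Cartan matrix of $\g$, and prime to $3$ in type $G_2$. For a root of unity $q$ of admissible order $\ell>1$, the representations of the small quantum group $\uu_q(\g)$ form a factorizable braided finite tensor category of Frobenius-Perron dimension $\ell^{\dim G}$. The group $G$ acts on it by braided autoequivalences. Davydov, Etingof and Nikshych \cite{DEN} showed that this action accounts for the identity component of the Picard group of the category, and for the whole Picard group up to diagram automorphisms when $\ell$ is large. The goal of this paper is to go in the opposite direction, from the symmetry to the category.

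Let $\C$ be any factorizable finite tensor category with an action of $G$. We show that the Frobenius-Perron dimension of a $T$-equivariant object refines to a character, which is a finite sum of exponentials of \emph{rational} weights. We call the least common denominator $\ell$ of these weights the \emph{order} of the action. For $\Rep\uu_q(\g)$ it is the order of $q$. Our first main result (Theorem \ref{div}) is that, when $\ell$ is admissible, $\FP(\C)$ is divisible by $\ell^{\dim G}$, and the dimension of every projective object is divisible by $\ell^{(\dim G-\dim T)/2}$. The theorem also has a version for arbitrary $\ell$. It extends to all factorizable categories the classical divisibility of projective characters by the Steinberg character (see \cite[II.11]{J}).

Our second main result (Theorem \ref{main}) describes the case of equality, for admissible $\ell$ with no prime factor $\le 7$. Namely, $\FP(\C)=\ell^{\dim G}$ if and only if $\C$ is a product of categories $\Rep\uu_{q_j}(\g)$, where the orders of the $q_j$ are pairwise coprime with product $\ell$. In particular, for a prime $\ell$ the small quantum group is the smallest factorizable category with a $G$-symmetry of order $\ell$, and it is unique up to the choice of $q$. Nothing is assumed about fusion rules, fiber functors or triangular decompositions.

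We also obtain a bound valid for every finite tensor category $\A$: the rank of its Brauer-Picard group is at most $\log_2\FP(\A)$. This is optimal up to an additive constant.

As a tool, we construct from a torus action a commutative algebra in $\C$ which plays the part of a dual Verma module. The construction uses the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact, and a degeneration modeled on Popov's contraction of $\mathcal O(G)$ \cite{P}. Highest weight theory for algebras with a given triangular decomposition is due to Bellamy and Thiel \cite{BT}; see also Vay \cite{V}. The closest recognition theorems are those of Creutzig, Lentner and Rupert \cite{CLR} and of Lentner \cite{Le}, which start from a given commutative algebra whose local modules are known. From them we take the idea of identifying the modules over such an algebra by means of the theory of pointed Hopf algebras. Here both the algebra and the root system have to be extracted from the symmetry.

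Our results have two limitations. The divisibility theorem is empty for actions of order $1$, and these need not be trivial. The restriction on small primes in Theorem \ref{main} comes from the classification of Andruskiewitsch and Schneider \cite{AS}, and we do not treat the remaining orders.

Section \ref{prel} collects background and introduces characters. Section \ref{tori} studies actions of tori and proves the bound on the rank. The divisibility theorem is proved in Section \ref{simple}. In Section \ref{min} we classify the categories of minimal dimension and give an application to Brauer-Picard groups.

\section{Background and auxiliary results}\label{prel}

Our terminology follows \cite{EGNO}. A \emph{factorizable category} is a braided finite tensor category $\C$ for which the canonical functor $\C\bt\C^\rev\to\Z(\C)$ is an equivalence. In this case $\Pic(\C)\cong\Aut^{\rm br}(\C)$, and for any finite tensor category $\A$ one has $\BrPic(\A)\cong\Aut^{\rm br}(\Z(\A))$ \cite{DN}. Divisibility of numbers is understood in the ring $\overline\ZZ$ of algebraic integers.

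We use two standard facts about finite tensor categories \cite[Sections 6.1, 6.3]{EGNO}. A surjective tensor functor takes projectives to projectives, so its right adjoint is exact. A tensor subcategory of full Frobenius-Perron dimension is the whole category.

\subsection{Commutative algebras}

\begin{theorem}[{\cite[Theorem 7.1]{CSZ}}]\label{csz}
An algebra in a finite tensor category which has no nonzero nilpotent ideals is exact, and is a finite product of simple algebras.
\end{theorem}

For a commutative algebra $A$ in a braided category $\C$, let $\C_A$ be the category of $A$-modules and $\C_A^0$ the subcategory of local modules. Together with Theorem \ref{csz}, the results of Schauenburg \cite{Sch} and of Shimizu and Yadav \cite{SY} give the following.

\begin{theorem}\label{sy}
Let $A$ be a simple commutative algebra in a factorizable category $\C$, and let $\D=\C_A^0$. Then $\C_A$ is a finite tensor category, and $\D$ is a factorizable tensor subcategory of it. The functor $Y\mapsto Y\ot A$ is a surjective tensor functor $\C\to\C_A$, whose right adjoint is the forgetful functor. The functor $\Psi:\C\bt\D^\rev\to\C_A$, $Y\bt M\mapsto Y\ot M$, lifts to a braided equivalence $\C\bt\D^\rev\cong\Z(\C_A)$.
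\end{theorem}

\subsection{Actions of algebraic groups}\label{actions}

Actions and equivariantizations are as in \cite[Section 2.2]{DEN}; actions on braided categories are always by braided functors. The proof of \cite[Proposition 3.1]{DEN} presents $\Aut(\C)$ as a quotient of an affine algebraic group acting on $\C$. So every homomorphism from $G$ to $\Aut^{\rm br}(\C)$ comes from an action. The same holds for a torus, after an isogeny.

Until the end of Section \ref{tori}, $T$ is an arbitrary torus with character lattice $X$. Let $T$ act on a finite tensor category $\C$. The category $\C^T$ contains central invertible objects $\be_\chi$, $\chi\in X$, and
$$
\Hom_\C(Y,Z)=\bigoplus_{\chi\in X}\Hom_{\C^T}(Y\ot\be_\chi,Z),\qquad Y,Z\in\C^T.
$$
Every object of $\C$ is a quotient of an equivariant one, so some $Y\in\C^T$ has a projective generator of $\C$ as a direct summand. The torus acts on $\End_\C(Y)$ and fixes a complete set of primitive orthogonal idempotents. Hence the indecomposable projectives lift to $\C^T$.

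Thus $\C^T$ is the category of graded modules over a finite dimensional $X$-graded algebra whose module category is $\C$. Simple objects of $\C$ lift to $\C^T$, uniquely up to the shifts $-\ot\be_\chi$. Socles, projective covers and injective hulls in $\C^T$ agree with those in $\C$. We write $P_L$ for the projective cover of $L$.

If $G$ acts on $\C$, then every simple object $L$ also lifts to $\C^G$. Indeed, the top of a suitable equivariant object has an isotypic component $L\ot V$ with $V\neq0$ a projective representation of $G$. Such a representation is linear because $G$ is simply connected.

\subsection{Frobenius-Perron characters}

Let $T_+=\Hom(X,\RR_{>0})$. For $t\in T_+$, the specialization of $K_0(\C^T)$ at $[\be_\chi]=t(\chi)$ is a finite dimensional real algebra. It has a basis indexed by the simple objects of $\C$, and its structure constants are nonnegative and transitive. By the Frobenius-Perron theorem, it has a unique character which is positive on the basis; the proof of \cite[Proposition 3.3.6]{EGNO} does not use integrality for this. We denote the value of this character on $Y$ by $\ch(Y)(t)$.

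For a function $h$ on $T_+$ put $\bar h(t)=h(t^{-1})$. By uniqueness, $\ch(Y)(1)=\FP(Y)$ and $\ch(Y^*)=\overline{\ch(Y)}$, and equivariant tensor functors preserve $\ch$. Put
$$
f_\C=\sum_L\ch(P_L)\ch(L^*),
$$
where $L$ runs over lifts of the simple objects of $\C$. This does not depend on the lifts, and $f_\C(1)=\FP(\C)$.

\begin{lemma}\label{adj}
Let $F:\A\to\B$ be a surjective $T$-equivariant tensor functor between finite tensor categories, with right adjoint $I$. Then
$$
\ch I(Y)=\ch I(\be)\cdot\ch(Y)\quad(Y\in\B^T),\qquad f_\A=\overline{\ch I(\be)}\cdot f_\B.
$$
\end{lemma}

\begin{proof}
Choose $Z\in\A^T$ such that every simple object of $\B$ is a composition factor of $F(Z)$. For each $t$, multiplication by $F(Z)$ has a matrix with positive entries. Since $I(F(Z)\ot Y)\cong Z\ot I(Y)$, the positive functional $Y\mapsto\ch I(Y)(t)$ is an eigenvector of this matrix. So is $Y\mapsto\ch(Y)(t)$. The two are therefore proportional, which is the first formula.

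The projective object $F(P_L)$ contains $P_Y$ with multiplicity $[I(Y):L]$, for each simple $Y\in\B^T$. Hence $f_\A=\sum_Y\ch(P_Y)\,\overline{\ch I(Y)}$, where $Y$ runs over lifts of the simple objects of $\B$. This gives the second formula.
\end{proof}

\begin{lemma}\label{fA}
Let $T$ act on a factorizable category $\C$. Let $A\in\C^T$ be a commutative algebra which is simple in $\C$, and let $\D=\C_A^0$. Then
$$
f_\C=\bar f_\C,\qquad f_{\C_A}=\ch(A)\,f_\D,\qquad f_\C=\ch(A)\,\overline{\ch(A)}\,f_\D.
$$
\end{lemma}

\begin{proof}
The functor $\Psi$ of Theorem \ref{sy} is surjective and equivariant for the diagonal action. Let $I$ be its right adjoint. As $\Psi$ is the forgetful functor of the center, $\Psi I(\be)$ is isomorphic to the end $\int_{Y\in\C_A}Y\ot Y^*$ (see \cite{Sh}). The isomorphism is built from the counit and the half-braiding, so it is equivariant.

Write $(\C_A)^T$ as graded modules over a graded algebra $R$. Then $\int_YY\bt Y^*$ is the regular graded $R$-bimodule, whose class is $\sum_L[P_L]\bt[L^*]$. Hence $\ch I(\be)=f_{\C_A}$. Now Lemma \ref{adj}, applied to $\Psi$ and to $\C\to\C_A$, gives
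$$
f_\C f_\D=\bar f_{\C_A}f_{\C_A},\qquad f_\C=\overline{\ch(A)}\,f_{\C_A}.
$$
So $f_{\C_A}=\ch(A)\bar f_\D$. Taking $A=\be$, we get $f_\C=\bar f_\C$. This applies to $\D$ as well, and the other formulas follow.
\end{proof}

\subsection{Slopes}

Fix a homomorphism $\xi:X\to\RR$. For $s>0$, let $s^\xi\in T_+$ be the point $\chi\mapsto s^{\xi(\chi)}$. For a positive function $h$ on $T_+$ put
$$
v(h)=\lim_{s\to\infty}\frac{\log h(s^\xi)}{\log s},
$$
and define the \emph{slope} of $Y\in\C^T$ by $v(Y)=v(\ch Y)$, with $v(0)=-\infty$.

For $Y\ne0$ this limit exists and is finite. Indeed, $\ch(Y)(s^\xi)$ is the spectral radius of an $n\times n$ matrix whose entries are finite sums of powers of $s$. This radius lies between $\mu$ and $n\mu$, where $\mu$ is the largest geometric mean of the entries along a simple cycle.

The slope of an object is the maximum of the slopes of its composition factors. Moreover,
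$$
v(Y\ot Z)=v(Y)+v(Z),\qquad v(\be_\chi)=\xi(\chi),\qquad v(Y)+v(Y^*)\ge0\quad(Y\neq0).
$$

\section{Actions of tori on factorizable categories}\label{tori}

In this section $\C$ is a factorizable category with an action of $T$.

\subsection{A degeneration of the canonical algebra}

\begin{proposition}\label{key}
Suppose that $\Ext^1_{\C^T}(Y,\be)=0$ whenever $v(Y)<0$. Then $v(f_\C)\le0$.
\end{proposition}

\begin{proof}
The values of $\xi$ and the slopes of simple objects generate a finitely generated subgroup $X'\subset\RR$. Replace $T$ by the torus with character lattice $X'$, acting through $\xi:X\to X'$. This changes neither the hypothesis nor the conclusion. So we may assume that $X\subset\RR$, that $\xi$ is the inclusion, and that all slopes of nonzero objects lie in $X$. Then each simple object of $\C$ has exactly one lift of slope $0$. Let $\Sigma$ be the set of these lifts.

\emph{Step 1: the algebra $B$.} Write $\C^T$ as the category of finite dimensional comodules over a coalgebra $K$. Identify $\C^T\bt(\C^T)^\rev$ with the category of $K$-bicomodules, so that $Y\bt Z^*$ corresponds to the tensor product of $Y$ with the linear dual of $Z$. Then $K$ is the coend $\int^YY\bt Y^*$, and its subobjects are its subcoalgebras. The image $K_Y$ of $Y\bt Y^*$ is the coalgebra of matrix elements of $Y$. The isomorphisms
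$$
\mathrm{id}\bt c_{Y^*,Z^*}:(Y\bt Y^*)\ot(Z\bt Z^*)\to(Y\ot Z)\bt(Y\ot Z)^*,
$$
where $c$ is the braiding, make $K$ a commutative algebra (the canonical algebra). It satisfies $K_YK_Z=K_{Y\ot Z}$.

Let $K_{\le a}$, respectively $K_{<a}$, be the sum of the $K_Y$ with $v(Y)\le a$, respectively $v(Y)<a$. Then $K_Y\subset K_{\le a}$ if and only if $v(Y)\le a$, and similarly for $K_{<a}$. The filtration is multiplicative, so $B=K_{\le0}/K_{<0}$ is a commutative algebra.

\emph{Step 2: the socle of $B$.} For a simple object $S$, let $e_S$ be the exact functor $Y\bt Z\mapsto\Hom(P_S,Y)\ot Z$. By Yoneda's lemma $e_S(K)=P_S^*$, which has simple socle $S^*$. If $S\in\Sigma$ then $e_S(K_{<0})=0$, so
\begin{equation}\label{eS}
e_S(B)=e_S(K_{\le0})\subset P_S^*.
\end{equation}
A subcoalgebra of $K_{\le0}$ killed by all $e_S$, $S\in\Sigma$, has only composition factors of negative slope as a comodule. So it lies in $K_{<0}$. Hence no nonzero subobject of $B$ is killed by all these functors. It follows from \eqref{eS} that the socle of $B$ is $\bigoplus_{S\in\Sigma}K_S$, where $K_S\cong S\bt S^*$.

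\emph{Step 3: the dimension of $B$.} Multiplication by $K_{\be_a}$ identifies a shift of $B$ with $K_{\le a}/K_{<a}$. Hence, for $S\in\Sigma$, we have isomorphisms in $\C$
$$
\bigoplus_{a\in X}e_{S\ot\be_{-a}}(B)\cong\bigoplus_{a\in X}e_S(K_{\le a}/K_{<a}).
$$
The right side has the same composition factors as $e_S(K)=P_S^*$. So $B$ has finite length. As an object of $\E=\C\bt\C^\rev$, it has dimension
$$
\FP(B)=\sum_{S\in\Sigma}\FP(S)\FP(P_S)=\FP(\C).
$$

\emph{Step 4: $B$ is simple in $\E$.} The socle of $B$ in $\E$ is multiplicity free, so every nonzero subobject of $B$ in $\E$ contains some $K_S$. The product of $K_S$ and $K_{S'}$ is the image of $K_{S\ot S'}$. This image is nonzero because $v(S\ot S')=0$. Thus the product of two nonzero ideals of $B$ is nonzero, and $B$ is simple by Theorem \ref{csz}.

Let $T$ act on the first factor of $\E$. Since $\FP(B)^2=\FP(\E)$, Lemma \ref{fA} gives $\E_B^0=\Vect$ and $f_{\E_B}=\ch(B)$. In particular, $\FP(\E_B)=\FP(\C)$. All composition factors of $B$ have the form $S\bt Z$ with $v(S)\le0$, so $v(f_{\E_B})\le0$.

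\emph{Step 5: comparison with $\C$.} Consider the equivariant tensor functor $F:\C\to\E_B$, $F(Y)=(Y\bt\be)\ot B$. Its right adjoint sends the unit to the largest $N$ such that $N\bt\be\subset B$ in $\E$. This subobject is graded in both factors, and by Step 2 its socle is $\be\bt\be$. So it has degree zero in the second factor.

By \eqref{eS}, an object $S\in\Sigma$ does not occur in $N$ unless $S=\be$, and $\be$ occurs once. Hence $v(N/\be)<0$. By the hypothesis, $\be$ is a direct summand of $N$. Since $\be$ is also the socle, $N=\be$.

Let $\mathcal F\subset\E_B$ be the image of $F$. Lemma \ref{adj} gives $f_\C=f_{\mathcal F}$. Comparing dimensions, we get $\mathcal F=\E_B$. Thus $v(f_\C)=v(f_{\E_B})\le0$.
\end{proof}

\subsection{The commutative algebra attached to $\xi$}

\begin{proposition}\label{algA}
For every $\xi$ there is a commutative algebra $A\in\C^T$, simple in $\C$, such that $v(A/\be)<0$ and the following hold for $\D=\C_A^0$.
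\begin{enumerate}
\item[(i)] Every simple $A$-module is local.
\item[(ii)] In $(\C_A)^T$ one has $\Ext^1(Y,\be)=0$ whenever $v(Y)<0$.
\item[(iii)] If $Y\in\D^T$ is simple, then $v(Y^*)=-v(Y)$, and all composition factors of the projective cover of $Y$ in $\D^T$ have slope $v(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the injective hull of $\be$ in $\C^T$. Let $A\subset J$ be the largest subobject containing $\be$ with $v(A/\be)<0$. Neither $A$ nor $J/A$ has a nonzero subobject of negative slope. Since $J$ is injective, this implies:
\begin{itemize}
\item[$(*)$] if $Y'\subset Y$ and $v(Y/Y')<0$, then every morphism $Y'\to A$ extends uniquely to $Y$.
\end{itemize}
Applying $(*)$ to $\be\subset A^{\ot n}$ for $n=1,2,3$, we get a unital, commutative and associative product on $A$. Every nonzero ideal in $\C$ contains the socle $\be$, so $A$ is simple. Since $v(A)=0$, Lemma \ref{adj} shows that an $A$-module has the same slope in $(\C_A)^T$ as in $\C^T$.

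(i) Let $M\in(\C_A)^T$ be simple. The action $M\ot A\to M$ and its composition with the squared braiding agree on $M\ot\be$. So the image $N$ of their difference is a quotient of $M\ot(A/\be)$, and $v(N)<v(M)$. If $N\ne0$, then $N\ot A\to M$ is onto, and $v(M)\le v(N)$. Hence $N=0$.

(ii) Let $0\to A\to M\to Y\to0$ be an extension of $A$-modules with $v(Y)<0$. By $(*)$, the identity of $A$ extends to a morphism $M\to A$. It is $A$-linear by the uniqueness in $(*)$, applied to $A\ot A\subset M\ot A$.

(iii) By (ii), Proposition \ref{key} applies to $\D$, so $v(f_\D)\le0$. Also $f_\D=\bar f_\D$. Hence the projective cover $P$ of $Y$ in $\D^T$ satisfies
$$
v(P)+v(Y^*)\le0,\qquad v(P^*)+v(Y)\le0.
$$
Since $v(P)\ge v(Y)$ and $v(Y)+v(Y^*)\ge0$, we get $v(Y^*)=-v(Y)$. So each composition factor $Z$ of $P$ satisfies $v(Z)\le v(Y)$ and $-v(Z)=v(Z^*)\le-v(Y)$.
\end{proof}

\subsection{Rationality of weights}

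For $\lambda\in X\ot\mathbb Q$, let $e^\lambda$ be the function $t\mapsto t(\lambda)$ on $T_+$.

\begin{theorem}\label{char}
For every $Y\in\C^T$, the function $\ch(Y)$ is a finite linear combination of the $e^\lambda$ whose coefficients are nonnegative algebraic integers. The weights $\lambda$ which occur, for all $Y$, form a lattice $\Lambda$ containing $X$ with finite index.

Moreover, let $\xi$ be injective, let $A$ and $\D$ be as in Proposition \ref{algA}, and put $a=\ch(A)$. Then the following hold.
\begin{enumerate}
\item[(i)] All weights of $a-1$ satisfy $\xi(\lambda)<0$.
\item[(ii)] For each $\lambda\in\Lambda$, some positive multiple of $a\,e^\lambda$ is the character of an object of $\C^T$.
\item[(iii)] The category $\D$ is faithfully graded by $\Lambda/X$. If $\D_0$ is the trivial component, then $f_\C=a\,\bar a\,|\Lambda/X|\,\FP(\D_0)$.
\item[(iv)] Let $Y\in\D^T$ be simple, with projective covers $P_Y$ in $(\C_A)^T$ and $P^0_Y$ in $\D^T$. Then $\ch(P_Y)=a\ch(P^0_Y)$. The character of every projective object of $\C^T$ is divisible by $a$ in $\overline\ZZ[\Lambda]$.
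\end{enumerate}
\end{theorem}

\begin{proof}
Take an injective $\xi$. Let $Z$ be a composition factor of $Y\ot Y'$, where $Y,Y'\in\D^T$ are simple. Then $v(Z)\le v(Y)+v(Y')$, and the same inequality holds for the duals. By Proposition \ref{algA}(iii), $v(Z)=v(Y)+v(Y')$.

So the slopes of simple objects of $\D^T$ form a subgroup of $\RR$ containing $\xi(X)$ with finite index. It equals $\xi(\Lambda)$ for a unique lattice $\Lambda\subset X\ot\mathbb Q$. Define $\wt(Y)\in\Lambda$ by $\xi(\wt Y)=v(Y)$. Then $[Y]\mapsto\FP(Y)e^{\wt Y}$ is a positive ring homomorphism on $K_0(\D^T)=K_0((\C_A)^T)$ sending $\be_\chi$ to $e^\chi$. Hence it equals $\ch$. The functor $\C\to\C_A$ is surjective and preserves $\ch$, so the first two assertions follow.

Part (i) restates the inequality $v(A/\be)<0$. For (ii), take a simple $A$-module $Y$ of weight $\lambda$. By Lemma \ref{adj}, its character as an object of $\C^T$ is $a\FP(Y)e^\lambda$.

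(iii) By Proposition \ref{algA}(iii), all composition factors of an indecomposable projective of $\D^T$ have the same weight. So $f_\D$ is the constant $\FP(\D)$, and $\wt$ defines a faithful grading of $\D$ by $\Lambda/X$. Let $R_g$ be the components of the regular element of $\D$. For $Y\in\D_g$ we have $[Y]R_0=\FP(Y)R_g$, so all $R_g$ have the same dimension. Now apply Lemma \ref{fA}.

(iv) For $Z\in\D^T$, the multiplicity of $P_{Y'}$ in $P_Y\ot Z$ is $[Y'\ot Z^*:Y]$. The same number is the multiplicity of $P^0_{Y'}$ in $P^0_Y\ot Z$. Let $Z$ be the sum of lifts of all simple objects of $\D$. We see that $(\ch P_Y)_Y$ and $(\ch P_Y^0)_Y$ are, at each $t$, positive eigenvectors of the same positive matrix. So they are proportional, and the ratio is $f_{\C_A}/f_\D=a$. The last assertion follows because $\C\to\C_A$ preserves projectives.
\end{proof}

\subsection{The rank of the Picard group}

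\begin{theorem}\label{rank}
If $\C$ is a factorizable category and $\Pic(\C)$ has rank $r$, then $\FP(\C)\ge4^r$.
\end{theorem}

\begin{proof}
Let $T$ be a torus acting on $\C$ and mapping isogenously onto a maximal torus of $\Aut^{\rm br}(\C)$. We first show that the Newton polytope of $f_\C$ has dimension $r$. It is rational and symmetric about $0$. If its dimension were smaller, $f_\C$ would be constant for the action of some one-dimensional subtorus $T'$.

Apply Theorem \ref{char} to $T'$. We get $a=1$, so $\C=\D$. After an isogeny, all weights are integral. Then the objects of $\C^{T'}$ of weight $0$ form a tensor subcategory which the forgetful functor identifies with $\C$. So $T'$ maps trivially to $\Aut^{\rm br}(\C)$, a contradiction.

It remains to prove, for any torus action, that $\FP(\C)\ge4^d$ if the Newton polytope of $f_\C$ has dimension $d$. We use induction on $d$. For $d>0$, choose $\xi$ which attains its maximum on the polytope along a facet, and let $A$, $\D$ be as in Proposition \ref{algA}.

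The $A$-module $A^*$ has dimension $1$ in $\C_A$. So it is an invertible object of $\D$, and its character there is a monomial $e^\mu$. Lemmas \ref{adj} and \ref{fA} give
$$
f_\C=e^\mu\ch(A)^2f_\D.
$$
The weights of $f_\D$ lie in $\ker\xi$, and $\xi$ is negative on the weights of $\ch(A)-1$. Thus the facet is a translate of the Newton polytope of $f_\D$, and $A\ne\be$. Hence $\FP(\C)=\FP(A)^2\FP(\D)\ge4\cdot4^{d-1}$.
\end{proof}

\section{Actions of simple groups on factorizable categories}\label{simple}

From now on $G$ acts on a factorizable category $\C$, and $T\subset G$ is a maximal torus. Thus $X$ is the weight lattice of $G$. Let $\Phi$ be the root system, $W$ the Weyl group, $r$ the rank, and $N=|\Phi|/2$. Let $\Lambda\supset X$ be the lattice of Theorem \ref{char}. Fix an injective $\xi$, and call a root $\alpha$ positive if $\xi(\alpha)>0$. Put $[n](x)=1+x+\dots+x^{n-1}$.

\subsection{The order of an action}

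\begin{lemma}\label{Winv}
Every simple object of $\C$ has a lift to $\C^T$ whose character is $W$-invariant. In particular, $\Lambda$ is $W$-stable.
\end{lemma}

\begin{proof}
An element $n\in N(T)$ with image $w\in W$ induces a tensor autoequivalence of $\C^T$ sending $\be_\chi$ to $\be_{w\chi}$. By uniqueness of $\ch$, we have $\ch(nY)=w\ch(Y)$. If $Y$ comes from $\C^G$, then $nY\cong Y$. Simple objects lift to $\C^G$ by Subsection \ref{actions}.
\end{proof}

\begin{definition}
The \emph{order} $\ell$ of the action is the exponent of the group $\Lambda/X$. For $\alpha\in\Phi$, define the positive integer $\ell_\alpha$ by $\langle\Lambda,\alpha^\vee\rangle=\ell_\alpha^{-1}\ZZ$.
\end{definition}

\begin{lemma}\label{adm}
One has $\alpha/\ell_\alpha\in\Lambda$ for all roots $\alpha$. If $\ell$ is admissible, then $\ell_\alpha=\ell$ for all $\alpha$, and $\Lambda=\ell^{-1}X$.
\end{lemma}

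\begin{proof}
The first claim holds because $\lambda-s_\alpha\lambda=\langle\lambda,\alpha^\vee\rangle\alpha$. The number $\ell_\alpha$ depends only on the $W$-orbit of $\alpha$, and $\ell$ is the least common multiple of the $\ell_\alpha$.

For adjacent simple roots $\alpha,\beta$, the first claim shows that $\ell_\alpha$ divides $\langle\alpha,\beta^\vee\rangle\ell_\beta$. If $\ell$ is admissible, then $\ell_\alpha$ divides $\ell_\beta$, so all the $\ell_\alpha$ equal $\ell$. Finally, $\ell^{-1}X\supset\Lambda\supset X+\ell^{-1}\ZZ\Phi$. The outer lattices coincide, because $\ell$ is prime to $[X:\ZZ\Phi]$.
\end{proof}

\begin{example}\label{ex}
Let $q$ have admissible order $\ell$, and let $\C=\Rep\uu_q(\g)$ with its standard action \cite{AG,DEN}. Then $\C^T$ is the category of $X$-graded $\uu_q(\g)$-modules, and $\be_\chi$ is the one-dimensional module of weight $\ell\chi$. So $\ch$ is the usual formal character with all weights divided by $\ell$, and the action has order $\ell$.

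More generally, suppose that $q_1,\dots,q_m$ have pairwise coprime orders with product $\ell$. Then the diagonal action on $\Rep\uu_{q_1}(\g)\bt\dots\bt\Rep\uu_{q_m}(\g)$ has order $\ell$, and this category has dimension $\ell^{\dim G}$.
\end{example}

\subsection{Divisibility by the Steinberg character}

Define
$$
\St=\prod_{\alpha>0}[\ell_\alpha](e^{-\alpha/\ell_\alpha})\in\ZZ[\Lambda].
$$

\begin{proposition}\label{stdiv}
The character $a$ of Theorem \ref{char} is divisible by $\St$ in $\overline\ZZ[\Lambda]$.
\end{proposition}

\begin{proof}
View characters as regular functions on the torus $\widetilde T=\Hom(\Lambda,\CC^\times)$. Let $\tau\in\widetilde T$ be a zero of $\St$. Then, for some root $\alpha$, the number $\zeta=\tau(\alpha/\ell_\alpha)$ satisfies $\zeta^{\ell_\alpha}=1$ and $\zeta\ne1$. The point $\tau'=s_\alpha\tau$ is given by
$$
\tau'(\lambda)=\tau(\lambda)\,\zeta^{-\ell_\alpha\langle\lambda,\alpha^\vee\rangle}.
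$$
So $\tau'$ and $\tau$ agree on $X$, but not on $\Lambda$.

By Lemma \ref{Winv}, the character of any object of $\C^T$ is a linear combination of products of $W$-invariant functions with the $e^\chi$, $\chi\in X$. Hence it takes the same value at $\tau$ and $\tau'$. By Theorem \ref{char}(ii),
$$
a(\tau)\,\tau(\lambda)=a(\tau')\,\tau'(\lambda)\qquad\text{for all }\lambda\in\Lambda.
$$
Distinct characters of $\Lambda$ are linearly independent, so $a(\tau)=0$.

Each factor of $\St$ is squarefree. Different factors are coprime, since positive roots are pairwise non-proportional. Hence $\St$ divides $a$ in $\CC[\Lambda]$. The leading coefficient of $\St$ for the order defined by $\xi$ is $1$, so the quotient has coefficients in $\overline\ZZ$.
\end{proof}

Evaluating at $1$ and using Theorem \ref{char}(iii),(iv) and Lemma \ref{adm}, we obtain our first main result.

\begin{theorem}\label{div}
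Let $G$ act on a factorizable category $\C$.
\begin{enumerate}
\item[(i)] The character of every projective object of $\C^T$ is divisible by $\St$. The Frobenius-Perron dimension of every projective object of $\C$ is divisible by $\prod_{\alpha>0}\ell_\alpha$.
\item[(ii)] $\FP(\C)$ is divisible by $|\Lambda/X|\prod_{\alpha\in\Phi}\ell_\alpha$.
\end{enumerate}
In particular, if the order $\ell$ of the action is admissible, these dimensions are divisible by $\ell^N$ and $\ell^{\dim G}$, respectively.
\end{theorem}

\section{Categories of minimal dimension}\label{min}

In Subsections \ref{red} and \ref{roots} we assume that the order $\ell>1$ is admissible, that all its prime factors are larger than $7$, and that $\FP(\C)=\ell^{\dim G}$. Put $E=\Lambda/X=\Lambda/\ell\Lambda$, and let $A,\D,a$ be as in Theorem \ref{char}.

\subsection{Reduction to a pointed Hopf algebra}\label{red}

\begin{lemma}\label{pointed}
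One has $a(1)=\ell^N$, and $\D$ is a pointed fusion category with group of simple objects $E$.
\end{lemma}

\begin{proof}
By Proposition \ref{stdiv}, $u=\FP(A)/\ell^N$ is a nonzero algebraic integer. It dominates its Galois conjugates in absolute value, as $\FP(A)$ does. So $u\ge1$. By Theorem \ref{char}(iii), $u^2\FP(\D_0)=1$. Hence $u=1$ and $\D_0=\Vect$.

If $Y\in\D_g$ is simple, then $Y\ot Y^*\in\D_0$ is a multiple of $\be$, and so equals $\be$. Thus $Y$ is invertible and $\D_g=Y\ot\D_0$.
\end{proof}

\begin{lemma}\label{hopf}
The category $\C_A$ is equivalent to the category of comodules over a pointed Hopf algebra $H=\mathfrak B\#kE$. Here $\mathfrak B$ is a $\Lambda$-graded braided Hopf algebra with graded dimension $\bar a$, and the coaction of $kE$ on $\mathfrak B$ is given by the degree modulo $X$.
\end{lemma}

\begin{proof}
The simple objects of $(\C_A)^T$ are invertible and are labeled by $\Lambda$. By Proposition \ref{algA}(ii), $\Ext^1(Y,Y')=0$ for simple $Y,Y'$ with $v(Y)<v(Y')$. Also $\Ext^1(Y,Y)=0$, since $\Ext^1(\be,\be)=0$ in characteristic zero \cite[Theorem 4.4.1]{EGNO}. So every object has a unique increasing filtration by slope, whose subquotients are semisimple and isotypic. Passing to the associated graded object is a tensor functor $(\C_A)^T\to\D^T$. It is the identity on $\D^T$ and commutes with the shifts $-\ot\be_\chi$.

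Since $|E|$ is odd, the pointed braided category $\D$ has trivial associator \cite[Section 8.4]{EGNO}. So we get a tensor functor from $(\C_A)^T$ to $\Lambda$-graded vector spaces, which splits the inclusion of the semisimple objects. By reconstruction, $(\C_A)^T$ is the category of comodules over a Hopf algebra $\mathfrak B\#k\Lambda$ in which $X$ is central. De-equivariantizing, we get the statement for $\C_A$.

The comodule $\mathfrak B$ is the injective hull of $\be$, that is, the dual of its projective cover. By Theorem \ref{char}(iv), its character is $\bar a$.
\end{proof}

We recall the theorem of Andruskiewitsch and Schneider in the form we need.

\begin{theorem}[{\cite[Theorem 0.1 and Section 5]{AS}}]\label{as}
Let $H$ be a finite dimensional pointed Hopf algebra whose group $E$ of grouplike elements is abelian of order prime to $210$. Then $\mathrm{gr}\,H=\mathfrak B(V)\#kE$, where the Nichols algebra $\mathfrak B(V)$ has the following form.

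The space $V$ has a basis $x_i$ such that $x_i$ has degree $g_i\in E$ and $E$ acts on it by a character $\chi_i$. The numbers $q_{ij}=\chi_j(g_i)$ satisfy $q_{ii}\neq1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$, where $(a_{ij})$ is the Cartan matrix of a finite root system $\Phi'$. For $\beta=\sum n_i\beta_i\in\Phi'_+$, with $\beta_i$ the simple roots, put $g_\beta=\prod g_i^{n_i}$ and $\chi_\beta=\prod\chi_i^{n_i}$. The order $N_\beta$ of $\chi_\beta(g_\beta)$ depends only on the irreducible component containing $\beta$. The ordered monomials in the root vectors $x_\beta$, with exponents less than $N_\beta$, form a basis of $\mathfrak B(V)$.

If $g_\beta^{N_\beta}=1$ for all $\beta$, and $\chi_i\chi_j\ne1$ whenever $i,j$ lie in different components, then $H\cong\mathrm{gr}\,H$.
\end{theorem}

Apply this to the Hopf algebra $H$ of Lemma \ref{hopf}. The coradical filtration of $\mathfrak B$ is $\Lambda$-graded, so we may take the $x_i$ homogeneous. Let $\mu_\beta\in\Lambda$ be the degree of $x_\beta$. It is linear in $\beta$, its class in $E$ is $g_\beta$, and $\xi(\mu_\beta)>0$ by Theorem \ref{char}(i). We get
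\begin{equation}\label{pbw}
\bar a=\prod_{\beta\in\Phi'_+}[N_\beta](e^{\mu_\beta}).
\end{equation}

By Theorem \ref{sy}, the category $\D^\rev$ embeds into $\Z(\C_A)$. So each $g\in E$ underlies a one-dimensional Yetter-Drinfeld module over $H$, on which $H$ acts by a character $\eta_g$. Put $\mathbf c(g,h)=\eta_g(h)^{-1}$. This is a bicharacter of $E$. Its symmetrization $\mathbf b(g,h)=\mathbf c(g,h)\mathbf c(h,g)$ is nondegenerate, because $\D$ is factorizable. The Yetter-Drinfeld condition, applied to the skew-primitive element $x_j$, gives $\chi_j(g)=\mathbf c(g,g_j)$. Therefore
\begin{equation}\label{form}
N_\beta=\text{the order of }\mathbf c(g_\beta,g_\beta),\qquad \mathbf b(g_i,g_j)=q_{ii}^{a_{ij}}.
\end{equation}

\subsection{The root system of $H$}\label{roots}

For a positive root $\alpha\in\Phi$, let $\gamma_\alpha$ be the primitive vector of $\Lambda$ on the ray $\RR_{>0}\alpha$. Then $\alpha/\ell$ equals $\gamma_\alpha$ or $2\gamma_\alpha$.

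\begin{lemma}\label{rays}
Every $\mu_\beta$ lies on the ray of a positive root of $\Phi$. Let $p$ be a prime dividing $\ell$, and let $p^e$ be the exact power of $p$ in $\ell$. Then for each $\alpha>0$ there is exactly one $\beta\in\Phi'_+$ such that $\mu_\beta\in\RR_{>0}\alpha$ and $p\mid N_\beta$. For this $\beta$, the exact power of $p$ in $N_\beta$ is $p^e$, and $\mu_\beta=m\gamma_\alpha$ with $p\nmid m$.
\end{lemma}

\begin{proof}
Write $\mu_\beta=m_\beta\gamma_\alpha$ for the degrees on the ray of $\alpha$, and let $b_\alpha(x)=\prod[N_\beta](x^{m_\beta})$ be the product over these $\beta$. As $\ell$ is odd, $[\ell](x)$ divides $[\ell](x^2)$. So by Proposition \ref{stdiv}, $[\ell](e^{\gamma_\alpha})$ divides \eqref{pbw}. It is coprime to the factors coming from other rays. Hence $[\ell](x)$ divides $b_\alpha(x)$ in $\ZZ[x]$, and $\ell$ divides $b_\alpha(1)$. Since $\prod_\beta N_\beta=a(1)=\ell^N$, we conclude that $b_\alpha(1)=\ell$ for all $\alpha$, and that no other rays occur.

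Let $v_p$ be the $p$-adic valuation, and let $p^{e'}$ be the $p$-part of the order of $\mathbf c(\gamma_\alpha,\gamma_\alpha)$. Then $e'\le e$. By \eqref{form}, $v_p(N_\beta)=\max(0,e'-2v_p(m_\beta))$.

Some factor $[N_\beta](x^{m_\beta})$ of $b_\alpha$ vanishes at a primitive $p^e$-th root of unity. For this $\beta$ we have $v_p(m_\beta)<e\le v_p(m_\beta)+v_p(N_\beta)$. Thus $v_p(N_\beta)>0$ and $e\le e'-v_p(m_\beta)$. This forces $v_p(m_\beta)=0$ and $v_p(N_\beta)=e$. Since $b_\alpha(1)=\ell$, no other $N_\beta$ on this ray is divisible by $p$.
\end{proof}

\begin{lemma}\label{type}
For each prime $p\mid\ell$, there is exactly one component $J$ of $\Phi'$ whose order $N_J$ is divisible by $p$. It has the type of $\g$ or of the Langlands dual Lie algebra. The $p$-parts of the $g_i$, $i\in J$, form a basis of the $p$-part of $E$, and the other $g_i$ have trivial $p$-part.
\end{lemma}

\begin{proof}
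Let $\Phi'_p$ be the union of the components with $p\mid N_J$. By Lemma \ref{rays}, the map $\beta\mapsto\RR_{>0}\mu_\beta$ is a bijection from its positive roots to the rays of the positive roots of $\Phi$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\Phi$. The degree of a positive root $\beta$ lies in a given face of the cone spanned by the $\alpha_i$ if and only if the degrees of all simple roots occurring in $\beta$ do. Hence the root of $\Phi'_p$ on the ray of $\alpha_i$ is simple. Denote it by $\beta_i$.

Suppose that three distinct simple roots of $\Phi'_p$ have their degrees in a two-dimensional face. Their degrees satisfy a relation with coprime integer coefficients $n_j$. By \eqref{form}, we get $\sum_ja_{ij}n_j\equiv0\pmod p$ for each of the three indices $i$. So $p$ divides the determinant of a $3\times3$ Cartan matrix of finite type. These determinants are $2$, $4$, $6$ and $8$, a contradiction.

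Thus $\beta_i,\beta_j$ generate a root system with as many positive roots as the one generated by $\alpha_i,\alpha_j$. So $\beta_1,\dots,\beta_r$ have the same Coxeter graph as $\Phi$. They generate an irreducible root system with $N$ positive roots, which must be all of $\Phi'_p$. This proves the first two claims.

Since $p$ does not divide $2[X:\ZZ\Phi]$, the $\gamma_{\alpha_i}$ form a basis of $\Lambda/p\Lambda$. By Lemma \ref{rays}, the $p$-parts of $g_1,\dots,g_r$ form a basis of the $p$-part of $E$. Any other $g_j$ is orthogonal to $g_1,\dots,g_r$ for $\mathbf b$, by \eqref{form}. As $\mathbf b$ is nondegenerate, $g_j$ has trivial $p$-part.
\end{proof}

\subsection{The characterization of small quantum groups}

We come to our second main result.

\begin{theorem}\label{main}
Let $G$ act on a factorizable category $\C$. Assume that the order $\ell>1$ of the action is admissible and has no prime factor $\le7$. Then $\FP(\C)=\ell^{\dim G}$ if and only if there is a braided equivalence
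$$
\C\cong\Rep\uu_{q_1}(\g)\bt\dots\bt\Rep\uu_{q_m}(\g),
$$
where the $q_j$ are roots of unity of pairwise coprime orders with product $\ell$.
\end{theorem}

\begin{proof}
Only the ``only if'' part needs proof. By Lemmas \ref{rays} and \ref{type}, the orders $N_J$ of the components $J$ of $\Phi'$ are pairwise coprime, with product $\ell$. Moreover, $E=\prod_JE_J$, where $E_J\cong(\ZZ/N_J)^r$ has basis $g_i$, $i\in J$. Hence $g_\beta^{N_\beta}=1$ for all $\beta$. For $i,j$ in different components, $q_{ij}=\mathbf c(g_i,g_j)=1$ by coprimality, so $\chi_i\chi_j(g_i)=q_{ii}\ne1$. Theorem \ref{as} gives
$$
H\cong\bigotimes_J\bigl(\mathfrak B(V_J)\#kE_J\bigr).
$$

Let $\g_J$ be the simple Lie algebra of type $J$, with Borel subalgebra $\mathfrak b_J$, and let $d_i$ symmetrize its Cartan matrix. As $N_J$ is prime to $6$, there is a root of unity $q_J$ of order $N_J$ with $q_{ii}=q_J^{2d_i}$ for $i\in J$. The ratios $q_{ij}/q_J^{d_ia_{ij}}$ define an alternating bicharacter of $E_J$. So the $J$-th factor of $H$ is a twist of $\uu_{q_J}(\mathfrak b_J)$ by a $2$-cocycle on $E_J$, and the two have equivalent comodule categories.

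The double of $\uu_{q_J}(\mathfrak b_J)$ is $\uu_{q_J}(\g_J)\ot kE_J$; see the proof of \cite[Proposition 5.9]{DEN}. Hence, possibly after inverting the $q_J$, we have braided equivalences
$$
\C\bt\D^\rev\cong\Z(\C_A)\cong\Bigl(\mathop{\bt}_J\Rep\uu_{q_J}(\g_J)\Bigr)\bt\mathcal P,
$$
where $\mathcal P$ is a factorizable pointed fusion category of dimension $|E|$. The category $\Rep\uu_{q_J}(\g_J)$ has no proper nontrivial tensor subcategories, and in particular no nontrivial invertible objects \cite[Lemma 2.5]{DEN}. So $\mathcal P$ contains all invertible objects, and $\D^\rev=\mathcal P$ by dimension. Passing to centralizers, we get $\C\cong\bt_J\Rep\uu_{q_J}(\g_J)$.

It remains to show that $\g_J\cong\g$. The connected group $G$ fixes the simple objects of $\C$, so it preserves each factor. By \cite[Proposition 5.2]{DEN}, it maps to the adjoint group of $\g_J$.

Suppose that this homomorphism is trivial. The identity functor of the factor has no nontrivial tensor automorphisms \cite[Lemma 2.6]{DEN}, so the action on the factor is trivial and all its weights lie in $X$. Then the action on the product of the other factors still has order $\ell$. This product has dimension less than $\ell^{\dim G}$, contrary to Theorem \ref{div}. So the homomorphism is nontrivial. Since $\dim\g_J=\dim\g$, it is an isogeny.
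\end{proof}

\begin{corollary}\label{prime}
Let $p>7$ be a prime not dividing the determinant of the Cartan matrix of $\g$. Let $\C$ be a factorizable category of dimension $p^n$ with an action of $G$ whose weights are not all integral. Then $n\ge\dim G$. Equality holds if and only if $\C\cong\Rep\uu_q(\g)$ for a primitive $p$-th root of unity $q$.
\end{corollary}

\begin{proof}
The order $\ell>1$ divides $|\Lambda/X|$. By Theorem \ref{div}(ii) it is a power of $p$, and so is admissible. Hence $\ell^{\dim G}$ divides $p^n$. If $n=\dim G$, then $\ell=p$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Brauer-Picard groups}

For a finite tensor category $\A$, the center $\Z(\A)$ is factorizable of dimension $\FP(\A)^2$. So Theorems \ref{rank} and \ref{div} have the following consequence.

\begin{corollary}
Let $\A$ be a finite tensor category.
\begin{enumerate}
\item[(i)] The rank of $\BrPic(\A)$ is at most $\log_2\FP(\A)$.
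\item[(ii)] If a homomorphism $G\to\BrPic(\A)$ comes from an action on $\Z(\A)$ of admissible order $\ell$, then $\ell^{\dim G}$ divides $\FP(\A)^2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $V$ be a vector space of dimension $n$. The representation category of the Hopf algebra $\wedge V\#k[\ZZ/2]$ has dimension $2^{n+1}$, and its Brauer-Picard group has rank $n$ \cite{BN}. So (i) is optimal up to an additive constant. In (ii), equality is attained by the quasi-Hopf algebras of \cite{EG}, whose doubles are small quantum groups.

If $V$ is a nontrivial $G$-module, then $G$ acts on the double of $\wedge V\#k[\ZZ/2]$ by Hopf automorphisms. All weights of the resulting action on the center are integral, so this is a nontrivial action of order $1$.
\end{remark}

\begin{question}
Can a nontrivial action of $G$ have order $1$ when $\FP(\C)$ is an integer prime to $6$? A negative answer would allow one to replace the condition on the weights in Corollary \ref{prime} by the nontriviality of the action.
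\end{question}

\begin{thebibliography}{EGNO}

\bibitem[AG]{AG} S.~Arkhipov, D.~Gaitsgory,
{\em Another realization of the category of modules over the small quantum group},
Adv.\ Math.\ \textbf{173} (2003), 114--143.

\bibitem[AS]{AS} N.~Andruskiewitsch, H.-J.~Schneider,
{\em On the classification of finite-dimensional pointed Hopf algebras},
Ann.\ of Math.\ \textbf{171} (2010), 375--417.

\bibitem[BN]{BN} C.-G.~Bontea, D.~Nikshych,
{\em On the Brauer-Picard group of a finite symmetric tensor category},
J.\ Algebra \textbf{440} (2015), 187--218.

\bibitem[BT]{BT} G.~Bellamy, U.~Thiel,
{\em Highest weight theory for finite-dimensional graded algebras with triangular decomposition},
arXiv:1705.08024.

\bibitem[CLR]{CLR} T.~Creutzig, S.~Lentner, M.~Rupert,
{\em An algebraic theory for logarithmic Kazhdan-Lusztig correspondences},
arXiv:2306.11492.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman,
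{\em Simple algebras and exact module categories},
arXiv:2501.06629.

\bibitem[DEN]{DEN} A.~Davydov, P.~Etingof, D.~Nikshych,
{\em Autoequivalences of tensor categories attached to quantum groups at roots of $1$},
arXiv:1703.06543.

\bibitem[DN]{DN} A.~Davydov, D.~Nikshych,
{\em The Picard crossed module of a braided tensor category},
Algebra Number Theory \textbf{7} (2013), 1365--1403.

\bibitem[EG]{EG} P.~Etingof, S.~Gelaki,
{\em The small quantum group as a quantum double},
arXiv:0902.0332.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
{\em Tensor categories},
Mathematical Surveys and Monographs \textbf{205}, American Mathematical Society (2015).

\bibitem[J]{J} J.~C.~Jantzen,
{\em Representations of algebraic groups}, second edition,
Mathematical Surveys and Monographs \textbf{107}, American Mathematical Society (2003).

\bibitem[Le]{Le} S.~Lentner,
{\em A conditional algebraic proof of the logarithmic Kazhdan-Lusztig correspondence},
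arXiv:2501.10735.

\bibitem[P]{P} V.~L.~Popov,
{\em Contraction of the actions of reductive algebraic groups},
Math.\ USSR-Sb.\ \textbf{58} (1987), 311--335.

\bibitem[Sch]{Sch} P.~Schauenburg,
{\em The monoidal center construction and bimodules},
J.\ Pure Appl.\ Algebra \textbf{158} (2001), 325--346.

\bibitem[Sh]{Sh} K.~Shimizu,
{\em The monoidal center and the character algebra},
J.\ Pure Appl.\ Algebra \textbf{221} (2017), 2338--2371.

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav,
{\em Commutative algebras in braided monoidal categories and rigidity},
preprint (2024).

\bibitem[V]{V} C.~Vay,
{\em On Hopf algebras with triangular decomposition},
arXiv:1808.03799.

\end{thebibliography}
\end{document}
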